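\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Berestycki--Lions theorem on the integer lattice and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $-\Delta u=g(u)$ on $\Z^N$, $N\ge2$, has a positive solution at the mountain pass level, and infinitely many positive solutions up to translation, for nonlinearities of Berestycki--Lions type. Nothing is assumed at infinity. The only additional hypothesis concerns the point where the primitive of $g$ starts to be positive, and it holds for every locally Lipschitz $g$ with locally finitely many changes of sign. The proof applies the deformation lemma along a special family of increasing paths, which takes the place of dilations and of the Pohozaev identity.
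\end{abstract}

\maketitle

\section{Introduction}

Standing waves of discrete Schr\"odinger equations and localized steady states of lattice reaction--diffusion equations solve problems of the form
\begin{equation}\label{P}
-\Delta u=g(u)\quad\mbox{in }\Z^N,\qquad u\in\ell^2(\Z^N),
\end{equation}
where $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, the sum runs over the $2N$ neighbours of $x$, and $g:[0,\infty)\to\R$ is continuous.

For the same equation in $\R^N$, the existence theory goes back to Berestycki and Lions \cite{BL} when $N\ge3$ and to Berestycki, Gallou\"et and Kavian \cite{BGK} when $N=2$. Writing $G(s)=\int_0^sg(t)\,dt$, they found a positive solution under a growth restriction at infinity and the two conditions

\medskip
\noindent $(g_1)$\quad $\displaystyle-\infty<\liminf_{s\to0^+}\frac{g(s)}{s}\le\limsup_{s\to0^+}\frac{g(s)}{s}<0$;

\medskip
\noindent $(g_2)$\quad $G(\xi)>0$ for some $\xi>0$.

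\medskip
\noindent For odd $g$, infinitely many solutions were also obtained in \cite{BL}. Later, Jeanjean and Tanaka \cite{JT} proved that the mountain pass level is attained. These proofs rest on the dilations $u(\cdot/t)$ and on the Pohozaev identity. Alves, Duarte and Souto \cite{ADS} avoided the identity by applying the deformation lemma along an optimal path, which is still a path of dilations.

On $\Z^N$ there are no dilations and no Pohozaev identity is known. This obstacle is pointed out by He, Ji and Tao \cite{HJT} and by Ji and Sheng \cite{JS}, and the available results are of three kinds.

The first kind imposes a structural condition. Pankov \cite{Pa} and Pankov and Rothos \cite{PR} treated superquadratic and saturable nonlinearities. Hua and Xu \cite{HX} solved \eqref{P} in every dimension for $g(s)=f(s)-\omega s$ with $f(s)/s$ increasing and unbounded, under a polynomial growth bound. Such conditions force $sg(s)\ge2G(s)$, which already fails for the cubic--quintic and Nagumo nonlinearities.

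The second kind is perturbative. Weak coupling was studied by MacKay and Aubry \cite{MA} and, for planar bistable lattices, by Bramburger and Sandstede \cite{BS}. The continuum limit of the cubic equation was studied by Jenkinson and Weinstein \cite{JW}. For intermediate couplings, see the numerical work \cite{CCMK} on the cubic--quintic equation.

The third kind prescribes the $\ell^2$ norm, as in \cite{We,HHH,HJT,Gu}. There $g$ is determined only up to a Lagrange multiplier, so these results do not solve \eqref{P} for a given $g$.

This leaves the question of whether the Berestycki--Lions theorem is true on the lattice, which as far as we know has remained open. The difficulty is that we have no bound on Palais--Smale sequences. They could grow in height. They could also spread over a large plateau, or along a long thin strip, on which gains and losses of energy cancel. In dimension one the theorem is in fact false (Proposition \ref{dim1}).

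Let us introduce the last hypothesis. Under $(g_1)$ and $(g_2)$, the number
$$
\zeta=\inf\{s>0: G(s)>0\}
$$
is positive, $G(\zeta)=0$ and $g(\zeta)\ge0$. We assume

\medskip
\noindent $(g_3)$\quad either $g(\zeta)>0$, or there are $\zeta_1>\zeta$ and $L\ge0$ such that $g\ge0$ on $[\zeta,\zeta_1]$ and $g(s)+Ls$ is nondecreasing on $[\zeta,\zeta_1]$.

\medskip
\noindent A locally Lipschitz $g$ satisfies $(g_3)$ unless it changes sign infinitely many times in every right neighbourhood of $\zeta$. No condition is placed on the other zeros of $G$.

By $(g_1)$ we can fix $m,\delta>0$ with $g(s)\le-ms$ on $[0,\delta]$. We put $g(s)=-ms$ for $s<0$. The energy functional of \eqref{P} on $E=\ell^2(\Z^N)$ is
$$
I(u)=\frac12T(u)-\sum_{x}G(u(x)),\qquad T(u)=\sum_{\{x,y\}:\,x\sim y}(u(x)-u(y))^2,
$$
and its mountain pass level is
$$
c=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}I(\gamma(t)),\qquad
\Gamma=\{\gamma\in C([0,1],E):\gamma(0)=0,\ I(\gamma(1))<0\}.
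$$
Let $|x|$ be the Euclidean norm. We call $u:\Z^N\to[0,\infty)$ \emph{centered} if $u(x)\ge u(y)$ whenever $|x|<|y|$ and $y-x$ is a multiple of one of the vectors $e_i$ or $e_i\pm e_j$, $i\ne j$.

Our main results are the following.

\begin{theorem}\label{T1}
Let $N\ge2$ and assume $(g_1)$--$(g_3)$. Then \eqref{P} has a positive, centered, exponentially decaying solution $u$ with $I(u)=c>0$.
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions, \eqref{P} has infinitely many positive solutions, no two of which are translates of each other.
\end{theorem}

No growth restriction is needed, and Theorem \ref{T2} requires neither oddness nor nondegeneracy. The hypotheses are unchanged when $g$ is divided by a positive constant, so both theorems apply to
$$
-\mu\Delta u=g(u)\quad\mbox{in }\Z^N,\qquad u\in\ell^2(\Z^N),\eqno{(P_\mu)}
$$
for \emph{every} coupling $\mu>0$. Condition $(g_3)$ has no counterpart in \cite{BL}, and we do not know whether it can be removed for every $\mu$. Without it we prove the following.

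\begin{theorem}\label{T3}
Let $N\ge2$ and assume only $(g_1)$ and $(g_2)$. Then the conclusions of Theorems \ref{T1} and \ref{T2} hold for $(P_\mu)$ for almost every $\mu>0$.
\end{theorem}

The proof starts by building almost optimal paths that are increasing and centered, and that have no function of very negative energy beneath them. The last property bounds the height. Being centered excludes thin strips. If a Palais--Smale sequence near such paths spread over a plateau, the paths would pass through droplets of every radius $R$. The boundary of such a droplet costs energy of order $R^{N-1}$, and we show that its interior gains only $o(R^{N-1})$.

Some of the tools are known. The uncrossing argument that makes a path increasing is due to Bienstock and Seymour \cite{BiS} in graph theory; compare the nested sweepouts of Chambers and Liokumovich \cite{CL}. Polarization was used in minimax theory by Van Schaftingen \cite{VS}, and rearrangements of $\Z^N$ along the directions $e_i$ and $e_i\pm e_j$ were developed by Hajaiej, Han and Hua \cite{HHH}. As in \cite{ADS}, we deform only specially chosen paths. Theorem \ref{T2} is obtained by gluing, in the spirit of S\'er\'e \cite{Se} and of Coti Zelati and Rabinowitz \cite{CR}. Theorem \ref{T3} uses the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.

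The paper is organized as follows. In Section 2 we construct the paths. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. Section 6 contains applications and the counterexample for $N=1$.

\section{Preliminary results}

In this section only $(g_1)$ and $(g_2)$ are assumed. We write $\|\cdot\|$ for the norm of $E$, $Q_R=\{x\in\Z^N:|x|_\infty\le R\}$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. For $\mu>0$ let
$$
I_\mu(u)=\frac\mu2T(u)-\sum_xG(u(x)).
$$
We define $\Gamma_\mu$ and $c(\mu)$ as above with $I_\mu$ in place of $I=I_1$.

Since $|g(s)|\le C_M|s|$ for $|s|\le M$, we have $I\in C^1(E,\R)$ and $I'(u)=-\Delta u-g(u)$. Testing with the negative part shows that critical points are nonnegative. If a critical point vanishes at $x$, then it vanishes at the neighbours of $x$. Hence every nonzero critical point is positive. Its maximum is larger than $\delta$, because $g(u)=-\Delta u\ge0$ at a maximum point.

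We have $I_\mu(u)\ge\frac m2\|u\|^2$ for $\|u\|\le\delta$. Moreover,
\begin{equation}\label{cube}
G(s)>0\quad\Longrightarrow\quad I_\mu(s\one_{Q_R})\to-\infty\ \mbox{ as }R\to\infty .
\end{equation}
Thus $0<c(\mu)<\infty$.

\begin{lemma}\label{tail}
Let $M>0$ and let $Q\subset\Z^N$ be finite. There are $C>0$ and $q\in(0,1)$ with the following property. Let $\Delta'$ be the Laplacian of $\Z^N$ with any set of edges removed, and let $u\in E$ satisfy $|u|\le M$ in $\Z^N$ and $u\le\delta$ outside $Q$. Then
$$
|u(x)|\le Cq^{|x|_1}+r(x),\qquad\mbox{where }\ \|r\|\le m^{-1}\|\Delta'u+g(u)\|.
$$
In particular, a sequence of such functions with $\|\Delta'_nu_n+g(u_n)\|\to0$ has a subsequence converging in $E$.
\end{lemma}

\begin{proof}
Choose $q$ with $2N(q^{-1}-1)\le m/2$ and put $h(x)=q^{|x|_1}$. Then $(m-\Delta')h\ge\frac m2h$. Let $f=|\Delta'u+g(u)|$. Since $-\Delta'|u|\le-\operatorname{sgn}(u)\Delta'u$, and $sg(s)\le-ms^2$ for $s\le\delta$, we get
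$$
(m-\Delta')|u|\le C_1\one_Q+f\le(m-\Delta')(Ch)+f .
$$
The operator $(m-\Delta')^{-1}$ preserves positivity and has norm at most $m^{-1}$ on $E$. This gives the estimate. For the last assertion, take a pointwise convergent subsequence and use the estimate to control the tails.
\end{proof}

\begin{lemma}\label{round}
If $u$ is centered and $|x|_1<|y|_\infty$, then $u(x)\ge u(y)$. In particular, $u(0)=\max u$, and $u(x)\to\inf u$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The class of centered functions is invariant under signed permutations of the coordinates, so we may suppose that $y_1=|y|_\infty$. Replacing $y_2,\dots,y_N$ by $0$, one at a time, we obtain $u(y)\le u(y_1e_1)$.

Starting from $x$, replace $x_1$ by $|x_1|+1$. Then, for each $j\ge2$ with $x_j\neq0$, add the vector $|x_j|e_1-x_je_j$. Each of these moves strictly increases the Euclidean norm and has an admissible direction. Hence $u(x)\ge u((|x|_1+1)e_1)\ge u(y_1e_1)$.
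\end{proof}

Let $\sigma$ be the reflection in one of the hyperplanes $\{2x_i=k\}$ or $\{x_i\pm x_j=k\}$, with $k\in\Z\setminus\{0\}$. It is an automorphism of the graph $\Z^N$. Let $H$ be the closed half-space that is bounded by this hyperplane and contains the origin. The polarization of $u$ is
$$
u^\sigma=u\vee(u\circ\sigma)\ \mbox{ in }H,\qquad u^\sigma=u\wedge(u\circ\sigma)\ \mbox{ outside }H.
$$
If $x,y$ are as in the definition of a centered function, their perpendicular bisector is one of these hyperplanes. So $u\ge0$ is centered if $u^\sigma=u$ for all $\sigma$.

\begin{lemma}\label{sub}
For all $u,v\in E$,
\begin{equation}\label{submod}
I_\mu(u\vee v)+I_\mu(u\wedge v)\le I_\mu(u)+I_\mu(v)
\end{equation}
and $I_\mu(u^\sigma)\le I_\mu(u)$.
\end{lemma}

\begin{proof}
In both inequalities the terms containing $G$ agree on the two sides. For real numbers we have
$$
(a\vee a'-b\vee b')^2+(a\wedge a'-b\wedge b')^2\le(a-b)^2+(a'-b')^2 .
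$$
Applied on each edge, this gives \eqref{submod}. An edge whose ends lie strictly on opposite sides of the mirror has the form $\{x,\sigma x\}$, and its contribution to $T$ is not changed by polarization. The same is true for edges contained in the mirror. The other edges come in pairs $\{x,y\}$, $\{\sigma x,\sigma y\}$ with $x,y\in H$, and we apply the above inequality to each pair.
\end{proof}

\begin{proposition}\label{paths}
For every $\mu>0$ and $\varepsilon\in(0,1)$ there is $\gamma\in\Gamma_\mu$ such that
\begin{itemize}
\item[(a)] each $\gamma(t)$ is centered and finitely supported, and $\gamma(s)\le\gamma(t)$ for $s\le t$;
\item[(b)] $I_\mu(\gamma(t))\le c(\mu)+\varepsilon$ for all $t$;
\item[(c)] $I_\mu(v)\ge-2$ whenever $0\le v\le\gamma(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\gamma_0\in\Gamma_\mu$ with $\max I_\mu(\gamma_0)<c(\mu)+\varepsilon/2$. We have $I_\mu(u^+)\le I_\mu(u)$. Also, $\one_B\gamma_0^+\to\gamma_0^+$ uniformly in $t$ as the Euclidean ball $B$ with center $0$ increases to $\Z^N$. Thus we may assume that $\gamma_0$ lies in the compact set
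$$
X=\{u:0\le u\le M\one_B\}
$$
for some $B$ and $M$. Put $\kappa=\min\{1,-I_\mu(\gamma_0(1))\}>0$. Choose $\theta>0$ so that $|I_\mu(u)-I_\mu(v)|\le\varepsilon/2$ for $u,v\in X$ with $\|u-v\|_\infty\le\theta$.

By a \emph{chain} we mean $(u_0,\dots,u_n)\in X^{n+1}$ satisfying
$$
u_0=0,\qquad u_i\le u_{i-1}+\theta,\qquad I_\mu(u_i)\le c(\mu)+\varepsilon/2,\qquad I_\mu(u_n)\le-\kappa .
$$
Sampling $\gamma_0$ gives a chain when $n$ is large. We fix such an $n$. The chains then form a nonempty compact set.

We first show that there is a nondecreasing chain. Among the chains that minimize $\sum_iI_\mu(u_i)$, take one that minimizes $\sum_i\sum_xu_i(x)$. Let $2\le i\le n$. If $I_\mu(u_{i-1}\vee u_i)<I_\mu(u_i)$, then replacing $u_i$ by $u_{i-1}\vee u_i$ gives a chain with a smaller sum of energies, which is impossible. By \eqref{submod}, it follows that $I_\mu(u_{i-1}\wedge u_i)\le I_\mu(u_{i-1})$. Since $u_i\le (u_{i-1}\wedge u_i)+\theta$, replacing $u_{i-1}$ by $u_{i-1}\wedge u_i$ gives a chain, and its sum of energies is not larger. The second minimality now forces $u_{i-1}\le u_i$.

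Next, among the nondecreasing chains, take one that minimizes
$$
S=\sum_i\sum_x(1+|x|^2)\,u_i(x).
$$
Polarization maps $X$ into $X$, preserves order and commutes with the addition of constants. By Lemma \ref{sub}, $(u_i^\sigma)$ is a nondecreasing chain. It has a strictly smaller value of $S$ unless $u_i^\sigma=u_i$ for all $i$. Therefore every $u_i$ is centered.

Let $v$ minimize $I_\mu$ on $\{0\le v\le u_n\}$. Since $u_i\vee v$ belongs to this set, \eqref{submod} gives $I_\mu(u_i\wedge v)\le I_\mu(u_i)$. Thus $(u_i\wedge v)$ is a nondecreasing chain, and the minimality of $S$ yields $v=u_n$. Let $k\geq1$ be the first index with $I_\mu(u_k)\le-\kappa$. Comparison with the chain $(u_0,\dots,u_k,u_k,\dots,u_k)$ shows that $u_n=u_k$. Hence
$$
\min_{0\le v\le u_n}I_\mu(v)=I_\mu(u_k)\ge I_\mu(u_{k-1})-\varepsilon/2\ge-2 .
$$
Centered functions form a convex set, and $\|u_i-u_{i-1}\|_\infty\le\theta$. So the polygonal path through $u_0,\dots,u_n$ satisfies (a)--(c).
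\end{proof}

\section{Proof of Theorem \ref{T1}}

We need two more lemmas. The first describes the limit of a Palais--Smale sequence close to the paths just constructed, and it does not use $(g_3)$.

\begin{lemma}\label{limit}
Let $z_n\in E$ be centered, and suppose that $I_2(v)\ge-2$ whenever $0\le v\le z_n$. Let $u_n\in E$ satisfy $\|u_n-z_n\|\to0$ and $I'(u_n)\to0$. Then, along a subsequence, $z_n$ converges pointwise to a bounded centered function $w$ with $-\Delta w=g(w)$. The number $l=\inf w$ satisfies $g(l)=0$ and $l\le\zeta$. Moreover, either $l>\delta$ or $z_n\to w$ in $E$.
\end{lemma}

\begin{proof}
By \eqref{cube}, for each $s>0$ with $G(s)>0$ there is a radius $R(s)$ such that
\begin{equation}\label{nocube}
z_n\ge s\one_{Q_{R(s)}}\quad\mbox{holds for no }n.
\end{equation}
Suppose that $u_n(x)\to\infty$ along a subsequence, and let $y\sim x$. Since $u_n\ge-o(1)$,
$$
2Nu_n(y)-g(u_n(y))=\sum_{y'\sim y}u_n(y')+o(1)\to\infty .
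$$
As $g$ is continuous, $u_n(y)\to\infty$. Repeating this argument, we find that $z_n\to\infty$ on $Q_{R(\xi)}$, in contradiction with \eqref{nocube}. Therefore $\max z_n=z_n(0)$ is bounded.

Along a subsequence, $z_n$ and $u_n$ converge pointwise to a bounded centered solution $w$. By Lemma \ref{round}, $w(x)\to l$ as $|x|\to\infty$, and so $g(l)=0$. If $l>\zeta$, there is $s\in(0,l)$ with $G(s)>0$, and \eqref{nocube} is violated for large $n$. Hence $l\le\zeta$.

If $l\le\delta$, then $l=0$. Choose $x_0$ with $w(x_0)<\delta/2$. By Lemma \ref{round}, $u_n\le\delta$ outside $Q_{|x_0|_1}$ for large $n$. Lemma \ref{tail} now gives convergence in $E$.
\end{proof}

The second lemma is our substitute for the Pohozaev identity. Put
$$
\widehat G(s)=\max_{0\le t\le s}G(t)\ge0 .
$$

\begin{lemma}\label{plateau}
Assume $(g_3)$. Let $w$ be a bounded centered solution of $-\Delta w=g(w)$ with $\inf w\le\zeta$. Then $\widehat G(w(x))=o(1/|x|)$ as $|x|\to\infty$.
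\end{lemma}

\begin{proof}
If $\inf w<\zeta$, then $\widehat G(w(x))=0$ for large $|x|$. Suppose that $\inf w=\zeta$. Then $g(\zeta)=0$, so the second alternative in $(g_3)$ holds. Set
$$
v=w-\zeta\ge0,\qquad \omega(R)=\sup_{|x|_\infty\ge R/4}v(x).
$$
Then $\omega(R)$ decreases to $0$. Below, $R$ is a large integer with $\omega(R)\le\zeta_1-\zeta$, and $C$ does not depend on $R$.

Take a smooth function $\varphi_0:\R^N\to[0,1]$ that equals $1$ for $1\le|x|_\infty\le4$ and is supported in $\{1/2\le|x|_\infty\le5\}$. Let $\varphi(x)=\varphi_0(x/R)$. Then $|\Delta\varphi|\le CR^{-2}$, and $g(w)\ge0$ on the support of $\varphi$. Summation by parts gives
\begin{equation}\label{flux}
\sum_x\varphi\,g(w)=-\sum_xv\,\Delta\varphi\le C\omega(R)R^{N-2}.
\end{equation}
From the identity $\sum_{y\sim x}(v(y)-v(x))^2=\Delta(v^2)(x)+2v(x)g(w(x))$ and \eqref{flux}, we get
\begin{equation}\label{cacc}
\sum_x\varphi(x)\sum_{y\sim x}(v(y)-v(x))^2=\sum_xv^2\Delta\varphi+2\sum_x\varphi\,v\,g(w)\le C\omega(R)^2R^{N-2}.
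\end{equation}

Let $x=(t,x')$, with $R\le t<4R$ and $|x'|_1<R$. Since $w$ is centered, the difference $D=w(x)-w(x+e_1)$ lies in $[0,\omega(R)]$. By $(g_3)$, we have $g(s)\le g(w(x))+L(w(x)-s)$ for $\zeta\le s\le w(x)$. Consequently,
$$
G(w(x))-G(w(x+e_1))\le D\,g(w(x))+\frac L2D^2 .
$$
Summing over these $x$, and using \eqref{flux} and \eqref{cacc}, we obtain
$$
\sum_{|x'|_1<R}\big[G(w(R,x'))-G(w(4R,x'))\big]\le C\omega(R)^2R^{N-2}.
$$
The sum has at least $R^{N-1}/C$ terms. Lemma \ref{round} gives $w(R,x')\ge w(2Re_1)$, and $w(4R,x')\le w(4Re_1)$ because $w$ is centered. Also, $G$ is nondecreasing on $[\zeta,\zeta_1]$. Hence $p(R)=G(w(Re_1))$ satisfies
$$
p(2R)-p(4R)\le C\omega(R)^2/R .
$$
We apply this to $R,2R,4R,\dots$ and add. Since $p(R)\to G(\zeta)=0$, we find that $p(2R)\le2C\omega(R)^2/R$. Finally, for large $|x|$ and $R=\lfloor|x|_\infty/3\rfloor$, Lemma \ref{round} gives $\widehat G(w(x))=G(w(x))\le p(2R)$.
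\end{proof}

Let $\K$ be the set of centered critical points of $I$ at the level $c$. We will work with the following form of the Palais--Smale condition.

\medskip
\noindent $(C)$\quad There are $\varepsilon_n\to0^+$ and $\gamma_n\in\Gamma$, with $\max I(\gamma_n)\le c+\varepsilon_n$, having this property: if, along a subsequence,
\begin{equation}\label{near}
z_n\in\gamma_n([0,1]),\quad I(z_n)\ge c-\varepsilon_n,\quad\|u_n-z_n\|\to0,\quad I'(u_n)\to0,
\end{equation}
then a further subsequence of $(z_n)$ converges in $E$ to a point of $\K$.

\begin{proposition}\label{PC}
If $N\ge2$ and $(g_1)$--$(g_3)$ hold, then $(C)$ holds.
\end{proposition}

\begin{proof}
For $n\geq 2$, let $\gamma_n$ be given by Proposition \ref{paths} with $\mu=1$ and $\varepsilon=\varepsilon_n=1/n$. Suppose that $z_n=\gamma_n(t_n)$ and $u_n$ satisfy \eqref{near}. Since $I_2\ge I$, Lemma \ref{limit} applies and provides $w$ and $l$. If $z_n\to w$ in $E$, then $I(w)=c$ and $w\in\K$. So it suffices to exclude the case $l>\delta$.

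Assume that $l>\delta$, and fix an integer $R\ge1$. For large $n$ we have $z_n(Re_1)>\delta$. Thus there is $s_n<t_n$ such that $v_n=\gamma_n(s_n)$ satisfies $v_n(Re_1)=\delta$. We have $v_n\le z_n$ and, by Lemma \ref{round},
$$
v_n(x)\ge\delta\ \mbox{ if }|x|_1<R,\qquad v_n(x)\le\delta\ \mbox{ if }x\notin Q_R .
$$
Write $G=G^+-G^-$, with $G^\pm$ the positive and negative parts. Then
\begin{equation}\label{gain}
\sum_xG^+(v_n(x))\le\sum_{x\in Q_R}\widehat G(z_n(x)).
\end{equation}
For each $x'\in\Z^{N-1}$ with $|x'|_1<R$, let $x$ be the last point of the line $\Z\times\{x'\}$ at which $v_n\ge\delta$. Put $b=v_n(x+e_1)\in[0,\delta)$. Then
$$
\frac12(v_n(x)-b)^2+G^-(b)\ge\frac12(\delta-b)^2+\frac m2b^2\ge\frac{m\delta^2}{2(1+m)} .
$$
Adding these inequalities over $x'$, and using \eqref{gain}, we get
$$
c+\varepsilon_n\ge I(v_n)\ge aR^{N-1}-\sum_{x\in Q_R}\widehat G(z_n(x)),
$$
where $a>0$ depends only on $N$, $m$ and $\delta$. Letting $n\to\infty$,
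$$
c\ge aR^{N-1}-\sum_{x\in Q_R}\widehat G(w(x))\quad\mbox{for all }R .
$$
By Lemma \ref{plateau} and $N\ge2$, the last sum is $o(R^{N-1})$. We reach a contradiction as $R\to\infty$.
\end{proof}

We will use the deformation lemma in the following form, taken from \cite[Lemma 2.3]{Wi}.

\begin{theorem}[Deformation Lemma]\label{DL}
Let $I\in C^1(E,\R)$, $S\subset E$, $c\in\R$ and $\varepsilon,d>0$. Suppose that $\|I'(u)\|\ge8\varepsilon/d$ whenever $|I(u)-c|\le2\varepsilon$ and $\dist(u,S)\le2d$. Then there is a continuous map $\eta:E\to E$ such that
\begin{itemize}
\item $\eta(u)=u$ if $|I(u)-c|>2\varepsilon$;
\item $I(\eta(u))\le I(u)$ and $\|\eta(u)-u\|\le d$ for all $u\in E$;
\item $I(\eta(u))\le c-\varepsilon$ if $u\in S$ and $I(u)\le c+\varepsilon$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{beta}
Assume $(g_1)$, $(g_2)$ and $(C)$. For each $\rho>0$ there is $\beta\in\Gamma$ such that $I(\beta(t))<c$ whenever $\dist(\beta(t),\K)\ge\rho$. In particular, $\K\ne\emptyset$.
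\end{lemma}

\begin{proof}
We use the convention $\dist(u,\emptyset)=\infty$. Let
$$
S_n=\{z\in\gamma_n([0,1]):I(z)\ge c-\varepsilon_n,\ \dist(z,\K)\ge\rho/2\}.
$$
By $(C)$, for large $n$ we have $\|I'(u)\|\ge8\sqrt{\varepsilon_n}$ whenever $\dist(u,S_n)\le2\sqrt{\varepsilon_n}$. Fix such an $n$ with $2\varepsilon_n<c$ and $\sqrt{\varepsilon_n}<\rho/2$. Apply Theorem \ref{DL} with $S=S_n$, $\varepsilon=\varepsilon_n$ and $d=\sqrt{\varepsilon_n}$. Then $\beta=\eta\circ\gamma_n$ belongs to $\Gamma$.

If $I(\beta(t))\ge c$, then $I(\gamma_n(t))\ge c$ and $\gamma_n(t)\notin S_n$. Hence $\dist(\gamma_n(t),\K)<\rho/2$, and so $\dist(\beta(t),\K)<\rho$. By the definition of $c$, at least one such $t$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{PC} and Lemma \ref{beta}, there is $u\in\K$. Since $c>0$, this solution is nonzero, and therefore positive. Its exponential decay follows from Lemma \ref{tail} with $r=0$.
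\end{proof}

\section{Existence of infinitely many positive solutions}

In view of Proposition \ref{PC}, Theorem \ref{T2} is a consequence of the next result.

\begin{theorem}\label{many}
Assume $(g_1)$, $(g_2)$ and $(C)$. Then \eqref{P} has infinitely many positive solutions up to translation.
\end{theorem}

\begin{proof}
Suppose that there are only finitely many. Then the critical points of $I$ are isolated in $E$. The nonempty set $\K$ is finite, because its elements attain their maximum at the origin. Write
$$
U_\rho=\{u\in E:\dist(u,\K)\le\rho\},
$$
and fix $r\in(0,\delta/2)$ such that every critical point in $U_r$ belongs to $\K$. The functions $u\in U_r$ are uniformly bounded, satisfy $u(0)>\delta/2$, and satisfy $|u|\le\delta$ outside a fixed finite set. So Lemma \ref{tail} applies on $U_r$.

For $k\ge1$, remove the edges between the hyperplanes $\{x_1=k\}$ and $\{x_1=k+1\}$. Let $T_k$ and $J_k$ be the resulting versions of $T$ and $I$. Note that $J_k\le I$.

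\begin{claim}\label{annulus}
There are $\alpha>0$ and $k_0$ such that $\|J_k'(u)\|\ge\alpha$ whenever $k\ge k_0$ and $r/4\le\dist(u,\K)\le r$.
\end{claim}

Otherwise there are $k_n\to\infty$ and $u_n$ in this region with $J_{k_n}'(u_n)\to0$. By Lemma \ref{tail}, a subsequence converges in $E$. Its limit is a critical point of $I$ in $U_r\setminus\K$, which is impossible.

\begin{claim}\label{cut}
For all large $k$, the functional $J_k$ has a critical point in $U_r$.
\end{claim}

Choose $\rho\in(0,r/4)$ such that $I\le c+\alpha r/16$ on $U_\rho$, and let $\beta$ be given by Lemma \ref{beta}. By compactness, there is $\kappa\in(0,\alpha r/16]$ such that
$$
I(\beta(t))\le c-\kappa\quad\mbox{whenever}\quad\dist(\beta(t),\K)\ge\rho .
$$

Suppose that $k\ge k_0$ and that $J_k$ has no critical point in $U_r$. By Lemma \ref{tail}, $\|J_k'\|\ge a_k>0$ on $U_r$. Multiplying a normalized pseudo-gradient field by a cut-off function, we obtain a locally Lipschitz field $V$ on $E$ such that $\|V\|\le1$, $V=0$ outside $U_r$, $\langle J_k',V\rangle\ge0$ everywhere, and $\langle J_k',V\rangle\ge\frac12\|J_k'\|$ on $U_{r/2}$.

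Follow the flow of $-V$ for the time $\alpha r/(4a_k)$. A trajectory that starts in $U_\rho$ either remains in $U_{r/2}$, or spends a time at least $r/4$ in the region $\{r/4\le\dist(\cdot,\K)\le r/2\}$. In both cases $J_k$ decreases by at least $\alpha r/8$. The flow therefore takes $\beta$ to a path $\beta_k$ with
\begin{equation}\label{low}
\beta_k(0)=0,\qquad J_k(\beta_k(1))\le I(\beta(1))<0,\qquad\max_tJ_k(\beta_k(t))\le c-\kappa .
\end{equation}
This path lies in the set $Y=U_r\cup\beta([0,1])$, which does not depend on $k$. The set $Y$ is bounded in $E$, and there is a finite set $Q$ outside which $|u|\le\delta$ for all $u\in Y$.

Let $\chi_k(x)=\min\{1,(2-2|x|_\infty/k)^+\}$. This function vanishes at both ends of every removed edge. It changes by at most $2/k$ along each edge, and it equals $1$ on $Q$ when $k$ is large. For such $k$ and $u\in Y$, we have $G(\chi_ku)\ge G(u)$ pointwise and
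$$
T(\chi_ku)^{1/2}=T_k(\chi_ku)^{1/2}\le T_k(u)^{1/2}+C\|u\|/k .
$$
Hence $I(\chi_ku)\le J_k(u)+C/k$ on $Y$, with $C$ independent of $k$. If $k$ is large, \eqref{low} then shows that $\chi_k\beta_k\in\Gamma$ and $\max I(\chi_k\beta_k)<c$. This contradiction proves Claim \ref{cut}.

\medskip
Let $u_k\in U_r$ be the critical point given by Claim \ref{cut}, and define
$$
\widetilde u_k(x_1,x')=\begin{cases}u_k(x_1,x'),&x_1\le k,\\ u_k(2k+1-x_1,x'),&x_1>k.\end{cases}
$$
This function takes equal values at the two ends of each removed edge, so it solves \eqref{P}. It is positive, and
$$
\widetilde u_k(0)=\widetilde u_k((2k+1)e_1)>\delta/2 .
$$
Thus the diameters of the finite sets $\{\widetilde u_k>\delta/2\}$ are unbounded. This is incompatible with having finitely many solutions up to translation.
\end{proof}

\section{The problem without condition $(g_3)$}

In this section we prove Theorem \ref{T3}. The function $\mu\mapsto c(\mu)$ is nondecreasing, hence differentiable almost everywhere. Dividing $g$ by a point of differentiability, we may suppose that this point is $\mu=1$. By Lemma \ref{beta}, Lemma \ref{tail} and Theorem \ref{many}, it is then enough to prove the following.

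\begin{proposition}
Let $N\ge2$ and assume $(g_1)$ and $(g_2)$. If $c(\mu)$ is differentiable at $\mu=1$, then $(C)$ holds.
\end{proposition}

\begin{proof}
Put $\mu_n=1+1/n$, $A=c'(1)+2$ and $\varepsilon_n=A/n$. Let $\gamma_n$ be given by Proposition \ref{paths} with $\mu=\mu_n$ and $\varepsilon=1/n$. Then $\gamma_n\in\Gamma$ and, for large $n$,
$$
\max I(\gamma_n)\le\max I_{\mu_n}(\gamma_n)\le c+\varepsilon_n .
$$
If $z_n$ and $u_n$ satisfy \eqref{near}, then
\begin{equation}\label{Tb}
T(z_n)=2n\big(I_{\mu_n}(z_n)-I(z_n)\big)\le4A .
\end{equation}
Since $I_2\ge I_{\mu_n}$, Lemma \ref{limit} applies. Once again we only have to exclude the case $l>\delta$.

Assume that $l>\delta$. As $g(\delta)<0$, there is $\theta>0$ such that $g(s)\le-3N\theta$ for $|s-\delta|\le2\theta$. Fix $x'\in\Z^{N-1}$. For large $n$ we have $z_n(0,x')\ge\delta$, and we let $x_n$ be the last point of $\Z\times\{x'\}$ at which $z_n\ge\delta$. If $|z_n(y)-z_n(x_n)|\le\theta$ for all $y\sim x_n$, then $\delta\le z_n(x_n)\le\delta+\theta$ and
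$$
\Delta u_n(x_n)+g(u_n(x_n))\le2N\theta-3N\theta+o(1).
$$
This cannot happen for large $n$, because $I'(u_n)\to0$. So some edge at $x_n$ contributes at least $\theta^2$ to $T(z_n)$. Using $j$ different values of $x'$, we obtain $\liminf T(z_n)\ge j\theta^2/2$ for every $j$. This contradicts \eqref{Tb}.
\end{proof}

\section{Applications and the case $N=1$}

For discrete Schr\"odinger equations, Theorems \ref{T1} and \ref{T2} give the whole frequency range of the Berestycki--Lions theorem, at every coupling.

\begin{corollary}
Let $N\ge2$. Let $f$ be continuous on $[0,\infty)$ and real analytic on $(0,\infty)$, with $f(s)=o(s)$ as $s\to0^+$, and put $F(s)=\int_0^sf(t)\,dt$. If
$$
\mu>0\qquad\mbox{and}\qquad0<\omega<\sup_{s>0}\frac{2F(s)}{s^2},
$$
then the equation $-\mu\Delta u+\omega u=f(u)$ has a positive solution in $\ell^2(\Z^N)$ at the mountain pass level, and infinitely many positive solutions up to translation.
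\end{corollary}

\begin{proof}
The function $g(s)=(f(s)-\omega s)/\mu$ satisfies $(g_1)$ and $(g_2)$. It is Lipschitz near $\zeta$ and its zeros in $(0,\infty)$ are isolated, so it also satisfies $(g_3)$.
\end{proof}

For the cubic--quintic nonlinearity $f(s)=s^3-s^5$, the range is $0<\omega<3/16$. The corollary also covers the Nagumo equation $-\mu\Delta u=u(1-u)(u-a)$ for all $0<a<1/2$. It covers degenerate potentials as well, such as $G(s)=s^2(s-1)^3$, for which $g(\zeta)=0$.

We finish by showing that the assumption $N\ge2$ is needed. The example uses the familiar device of prescribing a continuous family of lattice kinks and then computing the nonlinearity; see \cite{FZK}.

\begin{proposition}\label{dim1}
There is a smooth function $g$ satisfying $(g_1)$--$(g_3)$ for which \eqref{P} has no positive solution when $N=1$.
\end{proposition}

\begin{proof}
The map $\phi(s)=2s/(1+s)$ is an increasing bijection of $[0,1]$, with inverse $\psi(s)=s/(2-s)$. On $[0,1]$ define
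$$
g(s)=2s-\phi(s)-\psi(s)=\frac{s(1-s)(2s-1)}{(1+s)(2-s)} .
$$
Extend $g$ smoothly to $[0,\infty)$ so that it has finitely many zeros and tends to $+\infty$. Since $g'(0)=-1/2$, conditions $(g_1)$--$(g_3)$ hold.

Let $u$ be a positive solution of \eqref{P}, and set $d_k=u(k+1)-\phi(u(k))$. Whenever $u(k-1)$ and $u(k)$ belong to $[0,1]$, the equation reads
\begin{equation}\label{rec}
d_k=\psi(u(k))-\psi\big(\phi(u(k-1))\big).
\end{equation}
Since $u(k)\to0$ as $k\to-\infty$ and $\psi'(0)=1/2$, there is $k_0$ such that $u(k)<1$ and $|d_k|\le\frac34|d_{k-1}|$ for $k\le k_0$. The sequence $(d_k)$ is bounded, so $d_k=0$ for $k\le k_0$. By \eqref{rec} and induction, $u(k+1)=\phi(u(k))\in(0,1)$ for every $k\in\Z$. Then $u(k)\to1$ as $k\to+\infty$, which contradicts $u\in\ell^2(\Z)$.
\end{proof}

\end{document}
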